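\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\lk}{\operatorname{lk}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\ord}{\operatorname{ord}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}

\newtheorem{introthm}{Theorem}
\newtheorem{introcor}[introthm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Lefschetz inequalities in complexity one]{Lefschetz inequalities for complete $\TT$-varieties of complexity one}
\author{Claude}
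\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the unimodality statement of the $g$-theorem for fans to complete rationally smooth $\TT$-varieties of complexity one, with no projectivity assumption. We prove all the Lefschetz inequalities between Betti numbers when the dimension is odd or the recession fan is simplicial, and all but the middle one otherwise. In the contraction-free case we obtain all of McMullen's conditions.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

This paper is about the Betti numbers of complete {\em $\TT$-varieties of complexity one}, that is, complete normal complex varieties $X$ of dimension $n$ on which the torus $\TT=(\cc^*)^{n-1}$ acts effectively. We assume that $X$ is {\em rationally smooth}, i.e.\ a rational homology manifold. This holds if $X$ is smooth or has quotient singularities.

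When $X$ is projective, the hard Lefschetz theorem gives the {\em Lefschetz inequalities}
\begin{equation}\label{lef}
 b_i(X)\leq b_{i+2}(X),\qquad i\leq n-2. \tag{L}
\end{equation}
For projective toric varieties this is the basis of Stanley's proof~\cite{St80} of the necessity of McMullen's conditions. Removing projectivity in the toric case amounts to the $g$-conjecture for complete simplicial fans. It was settled by Adiprasito~\cite{Ad} and by Papadakis and Petrotou~\cite{PP}; see also~\cite{APP,KX}.

In complexity one, Laface, Liendo and Moraga~\cite{LLM} computed the Hodge--Deligne polynomial of smooth projective varieties. They also described the Chow and cohomology rings of the $\qq$-factorial projective rational varieties which are {\em contraction-free}, meaning that the rational quotient map to a curve is a morphism. There are now presentations of the Chow groups~\cite{No} and formulas for the intersection Betti numbers~\cite{AL,ABL} of complete varieties. As in the toric case, such formulas do not show whether~\eqref{lef} holds. Our first result is the following.

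\begin{introthm}\label{main}
Let $X$ be a complete rationally smooth $\TT$-variety of complexity one and dimension $n$. Then all the inequalities~\eqref{lef} hold, except possibly $b_{n-2}(X)\leq b_n(X)$ when $n$ is even.
\end{introthm}

The remaining inequality is harder. We prove it under a hypothesis on the general orbit only. Recall that the {\em recession fan} of $X$ is the fan of the normalization of a general orbit closure.

\begin{introthm}\label{middle}
Let $X$ be as in Theorem~\ref{main}, with $n$ even. If the recession fan of $X$ is simplicial, then $b_{n-2}(X)\leq b_n(X)$.
\end{introthm}

Combining the two theorems, and applying the first one also to $X\times\pp^1$, we get the following.

\begin{introcor}
If $n$ is odd or the recession fan of $X$ is simplicial, then the even Betti numbers of $X$ are unimodal, and so are the odd ones. In all cases $b_{n-4}(X)\leq b_n(X)$.
\end{introcor}

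For contraction-free varieties the numerical conditions of the $g$-theorem hold in full. An {\em $M$-sequence} is the Hilbert function of a graded algebra generated in degree one.

\begin{introthm}\label{mcm}
Let $X$ be as in Theorem~\ref{main}, and assume that it is contraction-free. Then, with $k=\lfloor n/2\rfloor$,
\[
 \big(b_0(X),\ b_2(X)-b_0(X),\ \dots,\ b_{2k}(X)-b_{2k-2}(X)\big)
\]
is an $M$-sequence.
\end{introthm}

We do not know whether Theorem~\ref{middle} holds for non-simplicial recession fans. Remark~\ref{quadric} locates the step of the proof which fails, and shows that Theorem~\ref{mcm} needs its hypothesis. In the contraction-free case the inequalities~\eqref{lef} can also be deduced from the unimodality of theta polynomials of balls, which follows from work of Adiprasito and Yashfe~\cite{AY}; see~\cite[Theorem 5.1]{At}. Thus the main point of Theorems~\ref{main} and~\ref{middle} is the treatment of contracted orbits.

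As in the toric case, we replace the characters of $\TT$ by general linear forms in equivariant cohomology. Theorems~\ref{main} and~\ref{mcm} then follow from the toric theorem by a stratification. For Theorem~\ref{middle} we work in characteristic two, following~\cite{PP}. The usual anisotropy argument needs independent parameters for each ray. Here, however, a contracted ray is a sum of vertices, one from each slice of the divisorial fan, and differentiating with respect to a vertex does not distinguish the rays in which it occurs. We separate these rays by an induction which handles one slice at a time.

In Section~\ref{background} we describe the divisorial fan of a rationally smooth variety and recall the toric theorem. Section~\ref{hd} uses the Hodge--Deligne polynomial to treat the odd Betti numbers and to compare $X$ with a simplicial complex. Theorems~\ref{main} and~\ref{mcm} are proved in Section~\ref{ring}, and Theorem~\ref{middle} in Section~\ref{mid}.

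\section{Combinatorial description of rationally smooth $\TT$-varieties}
\label{background}

Throughout, $X$ is as in Theorem~\ref{main}, $d=n-1$, and $N$ is the lattice of one-parameter subgroups of $\TT$. Cohomology has rational coefficients. We write $E(Z)\in\zz[t_1,t_2]$ for the Hodge--Deligne polynomial of a variety $Z$, and put $t=t_1t_2$. Rationally smooth varieties satisfy Poincar\'e duality, compatibly with mixed Hodge structures. In particular the cohomology of $X$ is pure.

\subsection{Slices and orbits}
The following description is taken from~\cite[Theorem 10.1]{AH} and~\cite[Section 1]{IS}; see also~\cite[Section 3]{No}. The variety $X$ is given by a smooth projective curve $Y$, complete polyhedral subdivisions $\mathcal S_p$ of $N_\qq$ for $p\in Y$, called {\em slices}, and a set of {\em contracted} cones in their common recession fan $\Sigma$. A cone with a contracted face is contracted, and $X$ is contraction-free when no cone is contracted. A face of a slice is called contracted if its recession cone is.

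Fix distinct points $p_0,\dots,p_r$, with $r\geq1$, such that $\mathcal S_p=\Sigma$ for all $p$ in $U=Y\setminus\{p_0,\dots,p_r\}$. Then $X$ is the disjoint union of the following {\em strata}:
\begin{itemize}
\item a family of orbits $\mathbb O_{U,\sigma}\simeq U\times(\cc^*)^{d-\dim\sigma}$ for each non-contracted cone $\sigma$;
\item an orbit $\mathbb O_{l,F}$ of dimension $d-\dim F$ for each non-contracted face $F$ of $\mathcal S_{p_l}$;
\item an orbit $\mathbb O_\sigma$ of dimension $d-\dim\sigma$ for each contracted cone $\sigma$.
\end{itemize}
If $\sigma$ is contracted, then $\mathcal S_{p_l}$ has a unique face $\Delta_l^\sigma$ with recession cone $\sigma$. The Minkowski sum $\sum_l\Delta_l^\sigma$ lies in $\sigma$, and a face of $\sigma$ is contracted if and only if it meets this sum. The strata indexed by faces of $\sigma$ and of the $\Delta^\sigma_l$ form an affine open set $X_\sigma$. A one-parameter subgroup in the relative interior of $\sigma$ retracts $X_\sigma$ onto $\mathbb O_\sigma$.

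Let $V_l$ be the set of vertices of $\mathcal S_{p_l}$, and let $R$ be the set of primitive generators of the non-contracted rays. The elements of
\[
 \mathfrak D=R\sqcup V_0\sqcup\dots\sqcup V_r
\]
are called {\em labels}. Each label $a$ defines an invariant prime divisor $D_a$. If $\varphi$ is a unit on $U$ and $\chi^m$ is a character, then by~\cite[Theorem 26]{AIPSV}
\begin{equation}\label{principal}
 \div(\varphi\chi^m)=\sum_{\rho\in R}\langle m,\rho\rangle D_\rho+\sum_l\sum_{v\in V_l}n_v\big(\langle m,v\rangle+\ord_{p_l}\varphi\big)D_v,
\end{equation}
where $n_v$ is the least positive integer with $n_vv\in N$.

For a contracted cone $\sigma$, let $I_l(\sigma)\subseteq V_l$ be the set of vertices of $\Delta_l^\sigma$, and let $A(\sigma)=R\cap\sigma$. The union $\mathfrak D(\sigma)$ of these sets consists of the labels $a$ with $\mathbb O_\sigma\subseteq D_a$. For $\eps=(\eps_0,\dots,\eps_r)\in\prod_lV_l$ we put $\rho_\eps=\eps_0+\dots+\eps_r$.

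\begin{lemma}\label{local}
The following hold.
\begin{enumerate}
\item For each non-contracted face $F$ of a slice, the closed cone over $F\times\{1\}$ is simplicial.
\item If $\sigma$ is contracted, then $Y=\pp^1$, and $\sigma$ is generated by $A(\sigma)$ and the $\rho_\eps$ with $\eps\in\prod_lI_l(\sigma)$. For any such $\eps$, the vectors
\[
 \rho_\eps,\qquad v-\eps_l\quad(v\in I_l(\sigma)\setminus\{\eps_l\},\ 0\leq l\leq r),\qquad \rho\in A(\sigma)
\]
form a basis of the span of $\sigma$.
\item Each $D_a$ is $\qq$-Cartier.
\end{enumerate}
\end{lemma}

\begin{proof}
Near the orbit of a non-contracted face $F$, the variety $X$ is analytically isomorphic to the toric variety of the cone in (1), see~\cite[Section 2]{LS}. A rationally smooth toric variety is simplicial, so (1) holds.

Let $\sigma$ be contracted, of dimension $e$, and write $A=A(\sigma)$ and $I_l=I_l(\sigma)$. All the $\rho_\eps$ in (2) lie in $\sigma$. Each contracted ray of $\sigma$ contains a vertex of $\sum_l\Delta^\sigma_l$, and this vertex is one of the $\rho_\eps$. Hence $\sigma$ is generated as stated, and the displayed vectors span it linearly. The retraction onto $\mathbb O_\sigma$ and Poincar\'e duality give
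\[
 E(X_\sigma)=t^{e+1}(t-1)^{d-e}.
\]
On the other hand, summing over the strata gives
\[
 E(X_\sigma)=E(U)(t-1)^d+|A|\,E(U)(t-1)^{d-1}+\sum_l|I_l|(t-1)^d
\]
up to terms of total degree at most $2d-2$. Here $E(U)=t-g(t_1+t_2)-r$, where $g$ is the genus of $Y$. The terms of degree $2d+1$ show that $g=0$. The coefficient of $t^d$ then gives $e=1+|A|+\sum_l(|I_l|-1)$, which proves (2).

By (2) and~\eqref{principal}, every rational combination of the $D_a$ with $a\in\mathfrak D(\sigma)$ has a multiple which is principal on $X_\sigma$. At the points which lie in no $X_\sigma$, statement (3) follows from (1).
\end{proof}

Thus a contracted cone $\sigma$ is the product of the simplicial cone on $A(\sigma)$ and a cone over a product of simplices with vertex sets $I_0(\sigma),\dots,I_r(\sigma)$. Its contracted faces are obtained by choosing a subset of $A(\sigma)$ and a non-empty subset of each $I_l(\sigma)$. In particular $\eps\mapsto\qq_{\geq0}\rho_\eps$ identifies a subset $\mathcal C\subseteq\prod_lV_l$ with the set of contracted rays.

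\subsection{The generic Lefschetz theorem}
We write $K[\Delta]$ for the Stanley--Reisner ring of a simplicial complex $\Delta$ over a field $K$. We will use the following consequence of the generic Lefschetz theorem for spheres~\cite{Ad,PP}; for both characteristics see~\cite[Theorems 1.2 and 1.3]{KX}.

\begin{theorem}\label{generic}
Let $\Delta$ be a subcomplex of a simplicial sphere of dimension $e-1$, and let $K$ have characteristic $0$ or $2$. Take $e+1$ linear forms whose coefficients are algebraically independent over the prime field. Then the quotient of $K[\Delta]$ by these forms vanishes in all degrees greater than $e/2$.
\end{theorem}

By semicontinuity the same holds for general forms over $\qq$. The theorem applies to any simplicial subfan of a complete fan of dimension $e$, because the complete fan has a simplicial refinement without new rays.

\section{The Hodge--Deligne polynomial}
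\label{hd}

Summing over the strata, as in~\cite{LLM}, we get
\begin{equation}\label{count}
 E(X)=E(U)\sum_{\sigma\text{ n.c.}}(t-1)^{d-\dim\sigma}
 +\sum_{l}\sum_{F\text{ n.c.}}(t-1)^{d-\dim F}
 +\sum_{\sigma\text{ c.}}(t-1)^{d-\dim\sigma}.
\end{equation}
Here $F$ runs over faces of $\mathcal S_{p_l}$, and c.\ and n.c.\ stand for contracted and non-contracted.

\begin{proposition}\label{odd}
The inequalities~\eqref{lef} hold for odd $i$.
\end{proposition}

\begin{proof}
If $Y$ has genus $g=0$, then the odd Betti numbers vanish, by~\eqref{count} and purity. If $g>0$, then by Lemma~\ref{local} no cone is contracted and $\Sigma$ is simplicial. So~\eqref{count} gives $b_{2j+1}(X)=2g\,h_j(\Sigma)$, where $\sum_jh_j(\Sigma)t^j=\sum_\sigma(t-1)^{d-\dim\sigma}$. By Theorem~\ref{generic} and the symmetry of the $h$-vector, $h_j(\Sigma)\leq h_{j+1}(\Sigma)$ for $2j+2\leq d$.
\end{proof}

\subsection{Triangulating the slices}\label{book}
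In this subsection we assume that $Y=\pp^1$ and that $\Sigma$ is simplicial. We regard $\Sigma$ as a simplicial sphere with vertex set $R\sqcup\mathcal C$. By Lemma~\ref{local}, for each contracted $\sigma$ at most one of the sets $I_l(\sigma)$ has more than one element. In particular, two adjacent elements of $\mathcal C$ differ in exactly one coordinate.

Fix a total order on each $V_l$. The closed cones over the faces of $\mathcal S_{p_l}\times\{1\}$, together with $\Sigma\times\{0\}$, form a fan supported on a half-space. Its only non-simplicial cones lie over the faces $\Delta_l^\sigma$ with $I_l(\sigma)=\{v_0<\dots<v_q\}$ and $q\geq1$. Let $\eps^i\in\mathcal C$ be the vertex of such a $\sigma$ whose $l$-th coordinate is $v_i$. The $v_i$ and $\eps^i$ span a cone over a prism, and we use the staircase triangulation, with maximal simplices
\[
 \{v_0,\dots,v_j,\eps^j,\dots,\eps^q\}\cup A(\sigma),\qquad 0\leq j\leq q.
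\]
These triangulations agree on common faces. They give a simplicial $d$-ball $B_l$ with boundary $\Sigma$, whose interior faces are the faces meeting $V_l$.

\begin{definition}
The {\em book} of $X$ is the simplicial complex $B$ obtained by gluing $B_0,\dots,B_r$ along $\Sigma$.
\end{definition}

By construction it has the following properties.
\begin{enumerate}
\item[(B1)] A face of $B$ which meets $\mathcal C$ is contained in $\sigma\cup I_l(\sigma)$, for some contracted $\sigma$ and some $l$.
\item[(B2)] If $v\in V_l$ is adjacent to $\eps\in\mathcal C$, then $v\leq\eps_l$.
\end{enumerate}
For $\eps\in\mathcal C$, let $h_\eps(t)=\sum_{\sigma\ni\eps}(t-1)^{d-|\sigma|}$ be the $h$-polynomial of its link in $\Sigma$.

\begin{lemma}\label{hilb}
We have
\[
 (t-r)\sum_{\sigma\in\Sigma}(t-1)^{d-|\sigma|}+\sum_{\tau\in B\setminus\Sigma}(t-1)^{n-|\tau|}
 =\sum_jb_{2j}(X)t^j+t\sum_{\eps\in\mathcal C}h_\eps(t).
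\]
\end{lemma}

\begin{proof}
The faces disjoint from $\mathcal C$ contribute the first two sums in~\eqref{count}. Let $\sigma$ be contracted, with $q+1$ vertices in $\mathcal C$, and consider the simplices interior to the cones over the $\Delta^\sigma_l$. For $r$ values of $l$ there is one such simplex, and it has $|\sigma|+1$ vertices. For the remaining value there are $q+1$ with $|\sigma|+1$ vertices and $q$ with $|\sigma|$ vertices. Together with $\sigma$ itself they contribute $(t-1)^{d-|\sigma|}$ times
\[
 (t-r)+r+(q+1)+q(t-1)=1+(q+1)t.
\]
Now sum over $\sigma$ and use~\eqref{count}.
\end{proof}

\section{The equivariant cohomology ring}
\label{ring}

In this section $Y$ and $\Sigma$ are arbitrary. Let $\mathcal H=\bigoplus_jH^{2j}_\TT(X)$, graded by $j$. Since $H^*(X)$ is pure, $X$ is equivariantly formal~\cite[Theorem 14.1]{GKM}. So $\mathcal H$ is a free module over the polynomial ring $H^*(B\TT)$, and its quotient by the characters is the even cohomology of $X$. In particular $\mathcal H$ is a Gorenstein ring of dimension $d$.

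Let $x_\rho$ and $x_v$ be the equivariant classes of $D_\rho$ and $n_vD_v$. The class $\mu=\sum_{v\in V_l}x_v$ does not depend on $l$. For $Y=\pp^1$ this follows from~\eqref{principal}; otherwise $\mu$ is the pullback of the class of a point of $Y$. Hence $\mathcal H$ is an algebra over
\[
 \mathcal P=\qq[\mu,\ x_a:a\in\mathfrak D]\Big/\Big(\mu-\sum_{v\in V_l}x_v\ :\ 0\leq l\leq r\Big).
\]
By~\eqref{principal}, the characters lie in the image of $\mathcal P_1$.

\begin{proposition}\label{vanish}
Let $\theta_1,\dots,\theta_d,L\in\mathcal P_1$ be general. Then $\mathcal H/(\theta,L)$ vanishes in degrees greater than $(n+2)/2$. If $X$ is contraction-free, then it vanishes in degrees greater than $(n+1)/2$, and $\mathcal P\to\mathcal H$ is surjective.
\end{proposition}

\begin{proof}
Let $Z_1,\dots,Z_s$ be the following list of subvarieties: first the closures of the orbits of the contracted rays, then the divisors $D_v$, and finally $X$. Put $X_i=Z_1\cup\dots\cup Z_i$. Using Poincar\'e duality, let $\mathcal F_i\subseteq\mathcal H$ be the image of the even equivariant Borel--Moore homology of $X_i$. These are ideals, with $\mathcal F_0=0$ and $\mathcal F_s=\mathcal H$.

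Since $U$ is an affine curve, the even equivariant Borel--Moore homology of each stratum is generated over $H^*(B\TT)$ by its fundamental class. By the localization sequences, $\mathcal F_i/\mathcal F_{i-1}$ is generated by the classes of the closures of the strata in $Z_i\setminus X_{i-1}$.

Fix $Z=Z_i$. To a stratum in $Z\setminus X_{i-1}$ attach the set $W$ of labels $a$ such that $D_a$ contains the stratum but does not contain $Z$. By Lemma~\ref{local}, this identifies these strata with the faces of a simplicial complex $\Delta_Z$, and the stratum of $W$ has codimension $|W|$ in $Z$. More precisely:
\begin{enumerate}
\item[(a)] if $Z$ comes from $\eps\in\mathcal C$, then $\Delta_Z$ is a subfan of the complete fan in $N_\qq/\qq\rho_\eps$ defined by the star of $\rho_\eps$;
\item[(b)] if $Z=D_v$, then $\Delta_Z$ is a subfan of the complete fan in $N_\qq$ defined by the faces of the slice which contain $v$;
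\item[(c)] if $Z=X$, then $\Delta_Z$ is the fan of non-contracted cones.
\end{enumerate}

Let $W\in\Delta_Z$, and let $a\notin W$ be a label with $Z\not\subseteq D_a$. The $\qq$-Cartier divisor $D_a$ meets the closure of the stratum of $W$ properly. Modulo $\mathcal F_{i-1}$, the product of their classes is a positive multiple of the class attached to $W\cup\{a\}$ if this is a face of $\Delta_Z$, and is zero otherwise. Therefore $\mathcal F_i/\mathcal F_{i-1}$ is a cyclic $\mathcal P$-module, generated by $[Z]$. It is annihilated by the non-face monomials of $\Delta_Z$ in the variables $x_a$ with $Z\not\subseteq D_a$.

The quotient of $\mathcal P$ by these monomials is $\qq[\Delta_Z][\mu]$ in case (a), since the linear relations eliminate the $x_{\eps_l}$. In cases (b) and (c) it is $\qq[\Delta_Z]$, since $\mu$ becomes zero. General elements of $\mathcal P_1$ have general images in these rings.

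In case (a) we use one of the $d+1$ forms to eliminate $\mu$, and apply Theorem~\ref{generic} with $e=d-1$. As $[Z]$ has degree $2$, the quotient of $\mathcal F_i/\mathcal F_{i-1}$ by $(\theta,L)$ vanishes in degrees greater than $2+(d-1)/2=(n+2)/2$. In cases (b) and (c) we apply it with $e=d$, and get vanishing in degrees greater than $1+d/2=(n+1)/2$. The two vanishing statements follow by right exactness. If $X$ is contraction-free, then case (a) does not occur, so all the classes $[Z_i]$ lie in the image of $\mathcal P$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{mcm}]
The characters form a system of parameters of $\mathcal H$, hence so do general $\theta_1,\dots,\theta_d\in\mathcal P_1$. Thus $G=\mathcal H/(\theta)$ is a Gorenstein algebra with socle in degree $n$, and $\dim G_j=b_{2j}(X)$. By Proposition~\ref{vanish} and duality, $L\colon G_j\to G_{j+1}$ is injective for $2j\leq n-3$. Together with Proposition~\ref{odd}, this proves Theorem~\ref{main}.

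If $X$ is contraction-free, then this map is injective for $2j\leq n-2$, and $G$ is generated in degree one. The sequence in Theorem~\ref{mcm} is then the Hilbert function of $G/(L,G_{>n/2})$.
\end{proof}

\section{The middle degree}
\label{mid}

In this section $n=2k$ and $\Sigma$ is simplicial. By Theorem~\ref{mcm} and Lemma~\ref{local} we may assume that $Y=\pp^1$, so the book $B$ is defined. We first construct a self-dual graded module in characteristic two whose Hilbert function is $b_{2j}(X)$.

\subsection{The ring of the book}
Let $K=\ff_2(c_{i,a},\lambda_a)$ be a field of rational functions, where $1\leq i\leq d$ and $a\in\mathfrak D$. A vertex $w$ of $B$ {\em carries} the label $a$ if $w=a$, or if $w\in\mathcal C$ and $a$ is one of its coordinates. From now on $x_w$ denotes the variable of $w$ in $K[B]$. Put
\[
 y_a=\sum_{w\text{ carries }a}x_w,\qquad
 \theta_i=\sum_ac_{i,a}y_a,\qquad
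 L=\sum_a\lambda_ay_a,\qquad
 f_l=\sum_{v\in V_l}x_v.
\]
For each face of $B$, the indicator vectors in $\ff_2^{\mathfrak D}$ of the sets of labels carried by its vertices are linearly independent. Since the $c_{i,a}$ are indeterminates, it follows that $\theta$ is a system of parameters for $K[\Sigma]$, and $(\theta,f_l)$ is one for $K[B_l]$. Define
\[
 P=K[B]/(f_1-f_0,\dots,f_r-f_0),
\]
and let $f\in P$ be the common class of the $f_l$. Vertices of different slices are not adjacent, and $r\geq1$. Therefore
\[
 fx_v=0\quad(v\in V_0\sqcup\dots\sqcup V_r),\qquad f^2=0.
\]
Let $S\subseteq P$ be the subalgebra generated by the $y_a$. It contains
\[
 \mu=f+\sum_{\eps\in\mathcal C}x_\eps=\sum_{v\in V_l}y_v.
\]
Setting all the $x_v$ equal to zero gives a restriction map $P\to K[\Sigma]$, which we leave out of the notation. For a $K[\theta]$-module $Q$ we write $\overline Q=Q/(\theta)Q$.

Brion's integration map, see~\cite[Section 2.5]{KX}, is the $K[\theta]$-linear map of degree $-d$
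\begin{equation}\label{brion}
 \int_\Sigma\colon K[\Sigma]\to K[\theta],\qquad
 \int_\Sigma p=\sum_{\sigma\text{ maximal}}\frac{p|_\sigma}{\delta_\sigma\prod_{w\in\sigma}x_w}.
\end{equation}
In the term of $\sigma$, the ring $K[x_w:w\in\sigma]$ is identified with $K[\theta]$, and $\delta_\sigma$ is the determinant of the $\theta_i$ in these variables. This map induces the Poincar\'e pairing of $\overline{K[\Sigma]}$.

\begin{lemma}\label{duality}
There is a $K[\theta]$-linear map $\int\colon P\to K[\theta]$ of degree $-n$ such that $\int fp=\int_\Sigma p$ for all $p\in P$. It induces a perfect pairing on $\overline P$, and
\[
 \sum_j\dim\overline P_j\,t^j=\sum_jb_{2j}(X)t^j+t\sum_{\eps\in\mathcal C}h_\eps(t).
\]
\end{lemma}

\begin{proof}
The ideal $\mathfrak a_l=(x_v:v\in V_l)$ of the Cohen--Macaulay ring $K[B_l]$ is its canonical module~\cite[Theorem II.7.3]{St96}. The module $\Theta_l=\mathfrak a_l/f_lK[B_l]$ is finite over $K[\theta]$ and has depth at least $d$, so it is free. We obtain exact sequences of free $K[\theta]$-modules
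\begin{gather*}
 0\to K[\Sigma](-1)\xrightarrow{\,f_l\,}\mathfrak a_l/f_l\mathfrak a_l\to\Theta_l\to0,\\
 0\to\Theta_l\to K[B_l]/(f_l)\to K[\Sigma]\to0.
\end{gather*}
Modulo $\theta$, multiplication into degree $n$ pairs the two middle terms perfectly. The two submodules on the left are orthogonal and have complementary dimensions. So multiplication also induces a perfect pairing on $\overline\Theta_l$.

The ideal $\mathfrak a\subseteq P$ generated by all the $x_v$ is obtained from $\bigoplus_l\mathfrak a_l/f_l\mathfrak a_l$ by identifying the $r+1$ copies of $K[\Sigma](-1)$. Thus the filtration $0\subseteq fP\subseteq\mathfrak a\subseteq P$ has quotients
\[
 K[\Sigma](-1),\qquad \bigoplus_l\Theta_l,\qquad K[\Sigma].
\]
It follows that $P$ has a homogeneous $K[\theta]$-basis in degrees at most $n$, with exactly one element of degree $n$, which can be chosen in $fP$. Let $\int$ be the coefficient of this element. A $K[\theta]$-linear map $K[\Sigma]\to K[\theta]$ of degree $-d$ is unique up to a scalar, so after rescaling $\int fp=\int_\Sigma p$.

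We have $f\mathfrak a=0$, and $\mathfrak a_l\mathfrak a_{l'}=0$ for $l\neq l'$. Hence the pairing on $\overline P$ is block triangular, and its blocks are the perfect pairings of $\overline{K[\Sigma]}$ and of the $\overline\Theta_l$. So it is perfect. By the filtration, the Hilbert series of $\overline P$ is
\[
 (1-rt)\sum_{\sigma\in\Sigma}t^{|\sigma|}(1-t)^{d-|\sigma|}+\sum_{\tau\in B\setminus\Sigma}t^{|\tau|}(1-t)^{n-|\tau|}.
\]
By duality it is unchanged when we substitute $1/t$ for $t$ and multiply by $t^n$. Now apply Lemma~\ref{hilb}.
\end{proof}

\subsection{Removing the contracted rays}
Consider the $S$-submodule
\[
 \mathcal N=\sum_{\eps\in\mathcal C}x_\eps S\subseteq P.
\]
Suppose that $\eps,\eps'\in\mathcal C$ are adjacent, and that $\eps_l<\eps'_l=v$. Then $\eps'$ is the only neighbour of $\eps$ in $\mathcal C$ which carries $v$, and $x_\eps x_v=0$ by (B2). Therefore
\begin{equation}\label{edge}
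 x_\eps x_{\eps'}=x_\eps y_v.
\end{equation}
So $x_\eps x_{\eps'}\in\mathcal N$ whenever $\eps\neq\eps'$. Expanding $x_\eps\mu$ and $x_\eps y_v$, we deduce
\begin{equation}\label{square}
 x_\eps^2\equiv fx_\eps\pmod{\mathcal N},\qquad
 x_\eps x_v\in\mathcal N\quad(v\in V_l\setminus\{\eps_l\}).
\end{equation}
The algebra $P$ is generated over $S$ by the $x_\eps$, and $f^2=0$. Hence
\begin{equation}\label{span}
 (x_\eps:\eps\in\mathcal C)=\mathcal N+f\mathcal N,\qquad P=S+\mathcal N+f\mathcal N.
\end{equation}

\begin{lemma}\label{exc}
The map $\int$ vanishes on $\mathcal N$. The image of $\mathcal N$ in $\overline P$ is non-degenerate for the pairing, and has Hilbert series $t\sum_\eps h_\eps(t)$.
\end{lemma}

\begin{proof}
Let $\st\eps$ be the closed star of $\eps$ in $\Sigma$. The algebra $S$ is generated by $\mu$ and the $y_a$ with $a$ not carried by $\eps$. Each neighbour of $\eps$ in $\Sigma$ carries exactly one such label, and is determined by it. So these $y_a$ restrict on $\st\eps$ either to zero or to the variables of the neighbours. It follows that $S\to K[\st\eps]$ is surjective. Its kernel is generated by the monomials in these $y_a$ whose support is not contained in $\mathfrak D(\sigma)$ for any $\sigma\ni\eps$. By (B1), such monomials annihilate $x_\eps$ in $P$. Thus $x_\eps S$ is a quotient of $K[\st\eps](-1)$.

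The latter module is generated over $K[\theta]$ in degrees at most $d=n-1$. Since $\int$ has degree $-n$, it vanishes on $\mathcal N$. By~\eqref{edge} and~\eqref{square}, for $p,p'\in S$ we get
\[
 \int x_\eps p\cdot x_{\eps'}p'=
 \begin{cases}\int_\Sigma x_\eps pp'&\text{if }\eps=\eps',\\ 0&\text{otherwise.}\end{cases}
\]
The first expression induces the Poincar\'e pairing of $\overline{K[\st\eps]}$, whose Hilbert series is $h_\eps(t)$. So $\bigoplus_\eps\overline{K[\st\eps]}(-1)$ maps isomorphically onto the image of $\mathcal N$, and this image is non-degenerate.
\end{proof}

\begin{definition}
A {\em box} is a product $J=\prod_lJ_l$, where each $J_l$ is a non-empty final segment of the ordered set $V_l$. For a box $J$ we put
\[
 x_J=\sum_{\eps\in\mathcal C\cap J}x_\eps,\qquad
 \xi_J=\sum_l\sum_{v\in V_l\setminus J_l}x_v,\qquad
 s_J=x_J(\mu+f+\xi_J).
\]
\end{definition}

The element $s_J$ plays the role of the sum of the classes of the codimension two orbit closures indexed by $\mathcal C\cap J$. By inclusion--exclusion, each $x_\eps$ is a linear combination of the $x_J$.

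\begin{lemma}\label{box}
For each box $J$ we have $s_J\equiv fx_J\pmod{\mathcal N}$, and $x_\eps s_J\in\mu x_\eps S$ for all $\eps\in\mathcal C$.
\end{lemma}

\begin{proof}
The first statement follows from~\eqref{square}. For the second we claim that
\begin{equation}\label{wall}
 x_\eps x_{\eps'}(f+\xi_J)=0\qquad\text{for }\eps\in\mathcal C\cap J,\ \eps'\in\mathcal C\setminus J.
\end{equation}
We may assume that $\eps$ and $\eps'$ are adjacent. They differ in a single coordinate $l$, and $\eps'_l\notin J_l$. Using $f=f_l$ we write
\[
 f+\xi_J=\sum_{v\in J_l}x_v+\sum_{l'\neq l}\ \sum_{v\in V_{l'}\setminus J_{l'}}x_v.
\]
The first sum annihilates $x_{\eps'}$, by (B2). If $\sigma$ contains $\eps$ and $\eps'$, then $I_{l'}(\sigma)=\{\eps_{l'}\}\subseteq J_{l'}$ for $l'\neq l$, because $\sigma$ is simplicial. So the second sum annihilates $x_\eps x_{\eps'}$, by (B1). This proves~\eqref{wall}.

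If $\eps\notin J$, then~\eqref{wall} gives $x_\eps s_J=\mu x_\eps x_J$. This lies in $\mu x_\eps S$ by~\eqref{edge}, as the $J_l$ are final segments.

If $\eps\in J$, write $x_J=\mu+f+x'$ with $x'=\sum_{\eps'\notin J}x_{\eps'}$. By~\eqref{wall} and $f(f+\xi_J)=0$, we have $x_\eps x_J(f+\xi_J)=\mu x_\eps(f+\xi_J)$. Each neighbour of $\eps$ in $\mathcal C\setminus J$ has exactly one coordinate outside the sets $J_l$. Therefore
\[
 x_\eps s_J=\mu x_\eps(\mu+x'+\xi_J)=\mu x_\eps\Big(\mu+\sum_l\sum_{v\in V_l\setminus J_l}y_v\Big).\qedhere
\]
\end{proof}

Put $\mathcal M=S+\sum_Js_JS$, and let $H$ be the image of $\mathcal M$ in $\overline P$. By Lemma~\ref{box},
\begin{equation}\label{absorb}
 \mathcal M\mathcal N\subseteq\mathcal N.
\end{equation}

\begin{proposition}\label{model}
The pairing of $\overline P$ restricts to a perfect pairing on the graded $S$-module $H$, and $\dim H_j=b_{2j}(X)$.
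\end{proposition}

\begin{proof}
By~\eqref{span} and Lemma~\ref{box} we have $P=\mathcal M+\mathcal N$. By~\eqref{absorb} and Lemma~\ref{exc}, $H$ is orthogonal to the image of $\mathcal N$. Since this image is non-degenerate, $H$ is its orthogonal complement. Now compare the Hilbert series in Lemmas~\ref{duality} and~\ref{exc}.
\end{proof}

\subsection{Induction on the slices}
Identity~\eqref{frob} below is a form of the identity conjectured in~\cite{PP} and proved in~\cite[Section 4]{KX}; see~\cite{AKOPP} for general identities of this type. We include a proof because our parameters are not generic on $\Sigma$.

\begin{lemma}\label{extract}
Let $u\in P_{k-1}$ and let $J$ be a box. If $\int_\Sigma\mu x_Ju^2=0$ in $K[\theta]$, then $\int_\Sigma x_Jup=0$ for all $p\in S_{k-1}$.
\end{lemma}

\begin{proof}
Define a $K$-linear map $\Phi\colon K[\Sigma]_{2d}\to K$ by $\Phi(Q)=\partial_{\theta_1}\cdots\partial_{\theta_d}\int_\Sigma Q$. In characteristic two the square of a partial derivative is zero. So in the term of $\sigma$ in~\eqref{brion} we have $\prod_i\partial_{\theta_i}=\delta_\sigma^{-1}\prod_{w\in\sigma}\partial_{x_w}$. For a monomial $Q$ in the variables of $\sigma$, this operator sends $Q/(\delta_\sigma\prod x_w)$ to $Q/(\delta_\sigma\prod x_w)^2$ if $Q$ is a square, and to zero otherwise. Since squaring is additive, we get
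\begin{equation}\label{frob}
 \Phi(z^2Q)=\Big(\int_\Sigma z\sqrt Q\Big)^2
\end{equation}
for every homogeneous $z$ and every monomial $Q$ in the $x_w$ with $\deg(z^2Q)=2d$. Here $\sqrt Q=0$ if $Q$ is not a square.

The hypothesis and the $K[\theta]$-linearity of $\int_\Sigma$ give
\[
 0=\Phi(\theta_2\cdots\theta_d\,\mu x_Ju^2)
 =\sum_{a_2,\dots,a_d}c_{2,a_2}\cdots c_{d,a_d}\,\Phi(y_{a_2}\cdots y_{a_d}\,\mu x_Ju^2).
\]
The forms $y_a$, $\mu$ and $x_J$ have coefficients in $\ff_2$, so by~\eqref{frob} the values of $\Phi$ on the right are squares in $K$. The monomials $c_{2,a_2}\cdots c_{d,a_d}$ are linearly independent over the subfield of squares. Hence each of these values is zero.

Let $p$ be a monomial of degree $k-1$ in the $y_a$. As $d-1=2k-2$, we can take $y_{a_2}\cdots y_{a_d}=p^2$. On $\Sigma$ we have $\mu=\sum_\eps x_\eps$, so the square monomials in $\mu x_J$ are the $x_\eps^2$ with $\eps\in J$. Thus~\eqref{frob} gives
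\[
 0=\Phi\big((up)^2\mu x_J\big)=\Big(\int_\Sigma x_Jup\Big)^2.\qedhere
\]
\end{proof}

\begin{proposition}\label{kernel}
An element of $H_{k-1}$ which is annihilated by both $\mu$ and $L$ is zero.
\end{proposition}

\begin{proof}
Represent the element by $u\in\mathcal M_{k-1}$, so that $\mu u$ and $Lu$ lie in $(\theta)P$. We first prove that
\begin{equation}\label{claim}
 s_Ju\in(\theta)P\qquad\text{for every box }J.
\end{equation}
We use induction on the number of indices $l$ with $J_l\neq V_l$. If there are none, then $s_J=(\mu+f)^2=\mu^2$, and~\eqref{claim} holds.

Assume~\eqref{claim} for a box $J$ with $J_l=V_l$. Let $J'$ be obtained from $J$ by replacing $J_l$ with a final segment $J'_l$. Put
\[
 y=\sum_{v\in J'_l}y_v,\qquad \partial=\sum_{v\in J'_l}\frac{\partial}{\partial\lambda_v}.
\]
The derivation $\partial$ acts on $P$ through the coefficients. It annihilates $s_J$ and the $\theta_i$, and $\partial L=y$. Differentiating~\eqref{claim} gives $s_J\,\partial u\in(\theta)P$. Write $Lu=\sum_i\theta_i\gamma_i$ with $\gamma_i\in P_{k-1}$. Differentiating this gives $yu=L\,\partial u+\sum_i\theta_i\,\partial\gamma_i$, and therefore
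\[
 s_Jyu^2=\sum_i\theta_i\big(\gamma_i\,s_J\,\partial u+s_Ju\,\partial\gamma_i\big).
\]
Each expression in parentheses has degree $n$ and lies in $(\theta)P$, so its integral is zero. Thus $\int s_Jyu^2=0$. By Lemma~\ref{box} and~\eqref{absorb}, the element $(s_J-fx_J)yu^2$ lies in $\mathcal N$. We conclude from Lemma~\ref{exc} that
\[
 \int_\Sigma x_Jyu^2=0.
\]

Next, $x_Jy=\mu x_{J'}$ in $K[\Sigma]$. It is enough to check this on each contracted $\sigma$. If $|I_l(\sigma)|=1$, then the pair $(y,x_{J'})$ restricts on $\sigma$ to $(\mu,x_J)$ or to $(0,0)$. Otherwise all the other $I_{l'}(\sigma)$ are singletons, and $(x_J,x_{J'})$ restricts to $(\mu,y)$ or to $(0,0)$.

So Lemma~\ref{extract} applies to $J'$. Using Lemma~\ref{box} and~\eqref{absorb} again, we get
\[
 \int s_{J'}up=\int_\Sigma x_{J'}up=0\qquad(p\in S_{k-1}).
\]
Moreover $x_\eps s_{J'}u\in\mu uP\subseteq(\theta)P$ for every $\eps$, by Lemma~\ref{box}. Since $P=S+(x_\eps:\eps\in\mathcal C)$, the class of $s_{J'}u$ is orthogonal to all of $\overline P$. It is zero by Lemma~\ref{duality}. This completes the proof of~\eqref{claim}.

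We know that the class of $u$ is orthogonal to $\mathcal N$. By~\eqref{claim} and Lemma~\ref{box} it is orthogonal to each $fx_JS$, hence to $f\mathcal N$. It is also orthogonal to $LP$. By~\eqref{span} and Lemma~\ref{duality}, it remains to show that $P^\circ/(\theta,L)$ vanishes in degree $k+1$, where $P^\circ=P/(x_\eps:\eps\in\mathcal C)$.

Let $B^\circ\subseteq B$ and $\Sigma^\circ\subseteq\Sigma$ consist of the faces disjoint from $\mathcal C$. The quotient of $P^\circ$ by all the $x_v$ is $K[\Sigma^\circ]$. For $v\in V_l$, the relation $f_lx_v=0$ eliminates the variable $x_v$ and makes $x_vP^\circ$ a quotient of $K[\lk_{B^\circ}v](-1)$. The complexes $\Sigma^\circ$ and $\lk_{B^\circ}v$ are simplicial subfans of complete fans of dimension $d$. On each of them the $d+1$ forms $\theta,L$ have algebraically independent coefficients. Since $k>d/2$, Theorem~\ref{generic} gives the required vanishing.
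\end{proof}

\begin{proof}[Proof of Theorem~\ref{middle}]
Let $\kappa_j$ be the dimension of the kernel of $\mu\colon H_j\to H_{j+1}$. By Proposition~\ref{kernel}, multiplication by $L$ embeds the kernel in degree $k-1$ into the kernel in degree $k$. Thus $\kappa_{k-1}\leq\kappa_k$. By Proposition~\ref{model}, the maps $\mu\colon H_{k-1}\to H_k$ and $\mu\colon H_k\to H_{k+1}$ are transposes of each other, so they have the same rank. Therefore
\[
 b_n(X)-b_{n-2}(X)=\dim H_k-\dim H_{k-1}=\kappa_k-\kappa_{k-1}\geq0.\qedhere
\]
\end{proof}

\begin{remark}\label{quadric}
The smooth quadric fourfold, which also appears in~\cite{LLM}, has a torus action of complexity one and even Betti numbers $1,1,2,1,1$. The sequence $(1,0,1)$ is not an $M$-sequence, so Theorem~\ref{mcm} fails in the presence of contracted orbits.

The quadric is projective and so satisfies~\eqref{lef}, but it also shows where our proof of Theorem~\ref{middle} stops. Its recession fan is the fan over the faces of a cube. Two opposite vertices of a square differ in two coordinates, and the corresponding planes meet transversally at a point. In a non-simplicial cone, such an intersection adds to the product of two codimension two classes a term which need not be divisible by $\mu$. The second statement of Lemma~\ref{box}, on which the induction relies, is then not available.
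\end{remark}

\end{document}
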